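# A short proof of the realization theorem for lattice quotients of the s-weak order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philippe and Pilaud proved that the Hasse diagram of every lattice quotient of the $s$-weak order is the dual graph of a complete polyhedral complex, and also the graph of a polytopal subdivision of a quotientope. We give a short proof for all $s$, with zero entries allowed, and for the same complexes. The only prior fact about the $s$-weak order that we use is that it is a lattice.

## 1. Introduction

### Known results

Reading showed that each congruence of the weak order on permutations defines a fan [R1], and he described these congruences by arcs [R2]. Pilaud and Santos proved that the fans are normal fans of polytopes, called quotientopes [PS]. Padrol, Pilaud and Ritter obtained quotientopes as Minkowski sums of shard polytopes [PPR].

Ceballos and Pons introduced the $s$-weak order $W_s$ and proved that it is a lattice [CP1]. They conjectured that it is realized by a subdivision of a polytope combinatorially equivalent to a zonotope [CP2, Conj. 3.1.2]. For $s$ without zeros, this was proved with flow polytopes in [GMPTY]. Philippe and Pilaud then realized all quotients of $W_s$, for all $s$ [PP, Theorems C and D and the Corollary]. This is the theorem we reprove.

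More recently, every framing lattice was realized by a polytopal complex [FCB]. The forcing order and quotients of framing lattices are raised as a question in [BC]. To my knowledge, [PP] contains the only previous proof for arbitrary quotients of $W_s$.

### What is new

The theorem and its objects are due to [PP], and the strategy of adding one summand per shard is due to [PPR]. The new contribution is the proof of the three substantial steps.

| Step | Route in [PP] | Route here |
|---|---|---|
| Walls correspond to covers | Bushes, the facets and faces of their fibers, stitchings and incisions, and the description of covers in [CP1] | Perturb a single tie among independently moving points (Lemma 1) |
| Subarcs force arcs | Noncrossing arc diagrams, canonical join representations, the classification of polygons [L, CP1], and forcing in polygonal lattices | Intersect two explicit sets of pairs (Lemma 2) |
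| No summand creates an unwanted wall | The four types of edges of shard polytopes [PPR, Lemma 49] | A two-line recursion for the support function (Lemma 3) |

Nothing in the middle column is used below. We use the lattice property [CP1, Theorem 1.21], the fact that congruence classes of a finite lattice are intervals, and the textbook convexity facts stated in §2.4.

The recursion also shows that the unweighted sum for the trivial congruence is a zonotope, which [PP] state in a remark without proof. Section 7 recovers their classification of congruences. We neither need nor reprove their results on bushes, interval doublings, the facial order, or canonical representations.

Two techniques are borrowed. Lemma 2 is a hands-on use of the arrow relations between join- and meet-irreducible elements (see [FJN]). The recursion in Lemma 3 is the folklore dynamic program for maximizing an alternating sum.

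## 2. Definitions and statement

Fix $s\in\mathbb Z_{\ge0}^n$. Put $t_k=\max(s_k-1,0)$, and write $u^+=\max(u,0)$.

### 2.1 Trees

An *$s$-tree* is a plane rooted tree with nodes $1,\dots,n$, in which node $i$ has $s_i+1$ children, each a leaf or a larger node. Between the children of $i$ lie its *gaps* $(i,1),\dots,(i,s_i)$, numbered from right to left.

Build the tree by attaching $1,\dots,n$ in turn at leaves. At each stage the gaps, read from left to right, form a word. The leaves are the *slots* of this word: the places between consecutive letters and at the ends. So an $s$-tree is the same as a sequence of $n$ choices:

> Start with the empty word. At step $j$, choose a slot and insert there the block $(j,s_j)\cdots(j,1)$.

If $s_j=0$, the block is empty, but the choice of slot is still recorded.

A gap $g=(i,r)$ is *older* than $j$ if $i<j$, and we then call $(g,j)$ a *pair*. The pair is an *inversion* of $T$ if $j$ is inserted to the left of $g$. The gaps of $j$ lie on the same side of $g$ as $j$ does. The set $\operatorname{Inv}T$ of inversions determines every choice of slot, so it determines $T$.

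The *$s$-weak order* $W_s$ is defined by
$$T\le U\iff \operatorname{Inv}T\subseteq\operatorname{Inv}U .$$
In the notation of [PP], $((i,r),j)$ is an inversion exactly when $r\le\operatorname{pos}(T,i,j)$.

### 2.2 The foam

Given $x\in\mathbb R^n$, let each gap $g=(i,r)$ move on the real line. Its *position* just before step $j>i$ is defined by
$$p_g(i+1)=x_i-r+1,\qquad 
p_g(j+1)=\begin{cases}p_g(j)-t_j&\text{if }p_g(j)\le x_j,\\ p_g(j)&\text{otherwise.}\end{cases}$$
The motion of a gap depends only on $x$, not on the other gaps. The distance between two gaps never decreases.

Define a tree $T(x)$ by inserting $j$ to the right of the gaps with $p_g(j)\le x_j$ and to the left of the others. This is possible because positions weakly increase along the word. Indeed, after step $j$ the gaps to the left of $j$ are at most $x_j-t_j$, the new gaps (if any) are at $x_j-t_j,\dots,x_j$, and the remaining gaps exceed $x_j$.

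A *tie* is a pair $(g,j)$ with $p_g(j)=x_j$. The same induction shows that a slot has length zero only if it lies between $g$ and $(j,s_j)$ for a tie $(g,j)$.

The *region* $\Omega_T$ is the set of points $x$ without ties such that $T(x)=T$. On it,
$$p_g(j)=x_i-r+1-\sum_{i<k<j,\ (g,k)\notin\operatorname{Inv}T}t_k. \tag{1}$$
Thus $\Omega_T$ is an open polyhedron given by a triangular system: each $x_j$ lies strictly between the values (1) for the gaps bounding its slot, with missing bounds read as $\pm\infty$. It is nonempty, since we can choose $x_1,x_2,\dots$ in turn.

The regions are disjoint. Their union is dense, because a tie forces some $x_i-x_j$ to be an integer. The closures $\overline\Omega_T$ are the maximal cells of the *$s$-foam* of [PP]. We do not assume that they form a complex.

### 2.3 Arcs

An *arc* is a tuple $\alpha=(g,j,A,B)$, where $(g,j)$ is a pair, $g=(i,r)$, and
$$A\sqcup B=\{k: i<k<j,\ s_k>0\}.$$
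We keep this notation throughout and put $K=\{i\}\cup A\cup B\cup\{j\}$.

**Subarcs.** Put $g_i=g$, $g_a=(a,1)$ for $a\in A$, and $g_b=(b,s_b)$ for $b\in B$. The *subarcs* of $\alpha$ are
$$\alpha[k,l]=\bigl(g_k,\ l,\ A\cap(k,l),\ B\cap(k,l)\bigr)\qquad\text{for }k<l\text{ in }K.$$

**Shards.** Attach to $\alpha$ the translated coordinates $y=y^\alpha(x)$, where
$$y_i=x_i-r+1,\qquad y_k=x_k+\sum_{b\in B,\ b<k}t_b\quad(k\ne i).$$
The *shard* of $\alpha$ is the $(n-1)$-dimensional polyhedron
$$\Sigma_\alpha=\{x:\ y_i=y_j,\ \ y_a\le y_i\ (a\in A),\ \ y_b\ge y_i\ (b\in B)\}.$$

**Shard polytopes.** The *shard polytope* $P_\alpha$ is the convex hull of the vectors
$$e_{a_1}-e_{b_1}+\dots+e_{a_m}-e_{b_m},$$
where $m\ge0$, $a_1<b_1<\dots<a_m<b_m$, $a_p\in A\cup\{i\}$ and $b_p\in B\cup\{j\}$. Put
$$H_\alpha(y)=\max_{v\in P_\alpha}\langle v,y\rangle,\qquad F_\alpha(x)=H_\alpha(y^\alpha(x)).$$
The function $F_\alpha$ is the tropical polynomial of $\alpha$ in [PP].

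**Contracted arcs.** Define two trees $J^+_\alpha$ and $J^-_\alpha$ as follows.

- Insert each node of $A$ immediately to the left of $g$.
- Insert $j$ immediately to the left of $g$ for $J^+_\alpha$, and immediately to its right for $J^-_\alpha$.
- Insert every other node at the right end of the word.

A congruence $\equiv$ *contracts* $\alpha$ if $J^-_\alpha\equiv J^+_\alpha$. Let $\mathcal A_\equiv$ be the set of arcs that it does not contract. This agrees with [PP], where $J^+_\alpha$ is the join-irreducible tree of $\alpha$; see §7.

### 2.4 Convex piecewise affine functions

Let $F(x)=\max_{v\in V}(\langle v,x\rangle+c_v)$, with $V\subset\mathbb R^n$ finite. Let $\partial F(x)$ be the convex hull of the $v$ that attain the maximum at $x$. The *corner locus* $\operatorname{Cor}F$ is the closed set of points near which $F$ is not affine. Equivalently, it is the set where $\partial F(x)$ is not a single point. We use two standard facts.

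**(F1)** The maximal domains on which $F$ is affine, together with their faces, form a complete polyhedral complex $\mathcal D(F)$. Its *walls* (cells of codimension one) have union $\operatorname{Cor}F$. The polytopes $\partial F(x)$ form a polytopal subdivision $\mathcal S(F)$ of $\operatorname{conv}V$. Evaluating $\partial F$ on relative interiors gives an inclusion-reversing bijection $\mathcal D(F)\to\mathcal S(F)$. Corresponding cells are orthogonal and have complementary dimensions.

This is the duality between the upper faces of $\operatorname{conv}\{(v,c_v)\}$ and their normal cones; see [J, Theorem 1.13].

**(F2)** We have $v\in\partial F(x)$ exactly when $x$ minimizes $F-\langle v,\cdot\rangle$. For two such functions, $\partial(F+G)(x)=\partial F(x)+\partial G(x)$, and hence $\operatorname{Cor}(F+G)=\operatorname{Cor}F\cup\operatorname{Cor}G$.

### 2.5 The theorem

Put $\Lambda=\prod_{j=1}^n\{1,\dots,1+\sum_{k<j}t_k\}$, and fix a vector $\omega$ with $\omega_1>\dots>\omega_n$.

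**Theorem (Philippe–Pilaud).** *Let $\equiv$ be a congruence of $W_s$. Choose $\lambda_\alpha>0$ for $\alpha\in\mathcal A_\equiv$, and put*
$$F=\sum_{\alpha\in\mathcal A_\equiv}\lambda_\alpha F_\alpha,\qquad Q=\sum_{\alpha\in\mathcal A_\equiv}\lambda_\alpha P_\alpha .$$

1. *For every arc $\alpha$, the set $\operatorname{Cor}F_\alpha$ contains $\Sigma_\alpha$ and lies in the union of the shards of the subarcs of $\alpha$.*
2. *The sets $\bigcup_{T\in C}\overline\Omega_T$, for the classes $C$ of $\equiv$, are the maximal cells of the complete polyhedral complex $\mathcal D(F)$. The union of its walls is $\bigcup_{\alpha\in\mathcal A_\equiv}\Sigma_\alpha$.*
3. *The dual graph of $\mathcal D(F)$ and the graph of $\mathcal S(F)$, oriented by $\omega$, are isomorphic to the Hasse diagram of $W_s/{\equiv}$.*
4. *$\mathcal S(F)$ is a polytopal subdivision of $Q$. Its cells are the Minkowski sums $\sum_{\alpha\in\mathcal A_\equiv}\lambda_\alpha\,\partial F_\alpha(-q)$ for $q\in\Lambda$, and their faces.*
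5. *If $\equiv$ is equality, then $Q$ has the same normal fan as $\sum_{k<l}s_k[e_k,e_l]$. If moreover all $\lambda_\alpha=1$, then $Q$ is a graphical zonotope $\sum_{k<l,\ s_k>0}c_{kl}[0,e_k-e_l]$ with all $c_{kl}>0$.*

In the language of [PP], $\mathcal D(F)$ is the quotient foam. The faces $\partial F_\alpha(-q)$ of $P_\alpha$ are the local shard polytopes, which make up the shardoplex of $\alpha$. So part 4 identifies $\mathcal S(F)$ with the quotientoplex, the Minkowski sum of the shardoplexes. The polytope $P_\alpha$ depends only on the projected arc $(i,j,A,B)$, and $Q$ is by definition the quotientope of the projected arcs.

Thus parts 2 and 3 give their Theorem C, parts 1, 3 and 4 give their Theorem D, and part 5 gives their Corollary. We orient Hasse diagrams upwards; the direction vector written in [PP] has the opposite sign.

## 3. Walls are covers

Call $x$ *simple* if exactly one difference $x_i-x_j$ with $i<j$ is an integer. A simple point has at most one tie, since the gaps of one node stay at distance at least $1$ from each other. A *wall point* is a simple point with a tie.

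Let $\alpha$ be an arc and $k\in K\setminus\{i\}$. Suppose that, before step $k$, the nodes of $A$ were inserted left of $g$ and those of $B$ right of $g$. Then
$$x_k-p_g(k)=y_k-y_i .$$
At a simple point of $\Sigma_\alpha$, all the defining inequalities are strict. So, by induction on $k$, a simple point $x$ lies in $\Sigma_\alpha$ exactly when it has the tie $(g,j)$ and $T(x)$ has $A$ left of $g$ and $B$ right of $g$. Consequently:

> The wall points are the simple points of the shards, and each lies on exactly one shard.

Simple points are dense in every shard. Since regions are open and contain no wall point, no shard meets a region.

Call a cover $T\lessdot T'$ an *$\alpha$-cover* if

- both trees have $A$ left of $g$ and $B$ right of $g$, and
- $(g,j)$ is the unique pair $(h,l)\in\operatorname{Inv}T'\setminus\operatorname{Inv}T$ with $l\le j$.

A cover is an $\alpha$-cover for at most one $\alpha$.

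**Lemma 1.**

*(a) Let $x$ be a wall point of $\Sigma_\alpha$, and let $T=T(x)$. There is an $\alpha$-cover $T\lessdot T'$ such that, near $x$, the side $y_j>y_i$ lies in $\Omega_T$ and the side $y_j<y_i$ lies in $\Omega_{T'}$.*

*(b) Every cover of $W_s$ arises in this way.*

*Proof.* (a) Perturb $x$ slightly. On the side $y_j>y_i$, the tie disappears and every comparison has the same outcome as at $x$. So this side lies in $\Omega_T$.

On the other side, $(g,j)$ becomes an inversion. The gaps other than $g$ have no tie at $x$, so their comparisons do not change. Neither do those of $g$ before step $j$. If $s_j=0$, then step $j$ moves nothing, and no other comparison changes. If $s_j>0$, then at $x$ the gap $g$ travels with $(j,s_j)$ after step $j$, whereas now it travels next to $(j,1)$. So this side lies in a region $\Omega_{T'}$ with
$$\operatorname{Inv}T'=\operatorname{Inv}T\ \sqcup\ \{(g,k):k\in X\cup\{j\}\}. \tag{2}$$
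Here $X$ is the set of nodes inserted between $(j,s_j)$ and $(j,1)$ in $T$; it is empty if $s_j\le1$.

Suppose $T\le U\le T'$. Then $U$ agrees with $T$ on the pairs not involving $g$. So in $U$ the nodes of $X$ still lie between two gaps of $j$, and hence on the same side of $g$ as $j$. By (2), $U$ is $T$ or $T'$. Thus $T\lessdot T'$ is a cover, and it is an $\alpha$-cover by (2).

(b) Let $T\lessdot U$, and call the pairs in $\operatorname{Inv}U\setminus\operatorname{Inv}T$ *new*. Let $g=(i,r)$ be the rightmost gap of $T$ that occurs in a new pair. Call $j$ *good* if $(g,j)$ is new and $T$ inserts $j$ immediately to the right of $g$.

The least $j$ with $(g,j)$ new is good. Otherwise $T$ has the left-to-right order $g,h,j$ for some gap $h$ older than $j$. By the choice of $g$, the pair $(h,j)$ is not new, so $U$ has the order $h,j,g$. Thus $g$ and $h$ have changed order. Since no inversion is lost, $h$ belongs to a node $k$ with $i<k<j$, and $(g,k)$ is new. This contradicts the minimality of $j$.

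Now let $j$ be the greatest good node. If $s_j>0$, then $T$ never uses the slot between $g$ and $(j,s_j)$. Indeed, the first node inserted there would be left of $(j,s_j)$ in $U$ too. It would then be left of $g$ in $U$, and so it would be good.

Choose $x_1,x_2,\dots$ in turn. Take $x_j=p_g(j)$. Take every other $x_k$ strictly inside the slot prescribed by $T$, with no integer difference to an earlier coordinate. This is possible because $T$ does not use the only slot that can have length zero.

Then $x$ is a wall point with $T(x)=T$, and (a) gives a cover $T\lessdot T'$. In $U$, the node $j$ is left of $g$, and the nodes of $X$ are still left of $(j,1)$. By (2), $T'\le U$, so $T'=U$. ∎

## 4. Subarcs force arcs

Reflecting trees replaces $(k,\rho)$ by $(k,s_k+1-\rho)$ and exchanges inversions with non-inversions, so it reverses $W_s$. On arcs it also exchanges $A$ with $B$. It respects the definitions of subarcs and of $\alpha$-covers. Every argument in this section therefore has a *mirror* version.

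For an arc $\alpha$, put
$$R_\alpha=\{(i,\rho):\rho\le r\}\cup\{\text{gaps of nodes in }B\},\qquad
L_\alpha=\{(i,\rho):\rho\ge r\}\cup\{\text{gaps of nodes in }A\},$$
$$I_\alpha=\{\text{pairs in }R_\alpha\times(A\cup\{j\})\},\qquad
N_\alpha=\{\text{pairs in }L_\alpha\times(B\cup\{j\})\}.$$
From the construction of $J^\pm_\alpha$,
$$\operatorname{Inv}J^+_\alpha=I_\alpha,\qquad \operatorname{Inv}J^-_\alpha=I_\alpha\setminus\{(g,j)\}.$$
The mirror construction gives trees $M^-_\alpha\lessdot M^+_\alpha$ whose sets of *non-inversions* are $N_\alpha$ and $N_\alpha\setminus\{(g,j)\}$, respectively. We claim that
$$U>M^-_\alpha\ \Longrightarrow\ U\ge M^+_\alpha. \tag{3}$$

Indeed, all pairs outside $N_\alpha$ are inversions of $U$, and so is some $(h,l)\in N_\alpha$. The pairs $(g,a)$ with $a\in A$ are outside $N_\alpha$, so $h$ is weakly left of $g$ in $U$. Also $j$ is left of $h$. This is clear if $l=j$. If $l\in B$, then $((l,1),j)\notin N_\alpha$, so $j$ is left of $(l,1)$, which is left of $h$. Hence $(g,j)\in\operatorname{Inv}U$, proving (3).

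**Lemma 2.** *Let $\equiv$ be a congruence.*

*(a) For every $\alpha$-cover $T\lessdot T'$,*
$$T\equiv T'\iff J^-_\alpha\equiv J^+_\alpha\iff M^-_\alpha\equiv M^+_\alpha .$$

*(b) The set $\mathcal A_\equiv$ is closed under taking subarcs.*

*Proof.* (a) In $T'$, the nodes of $A\cup\{j\}$ are left of $g$, and the gaps of $R_\alpha$ are weakly right of $g$. So $J^+_\alpha\le T'$. The definition of an $\alpha$-cover then gives $J^-_\alpha\le T$ and $J^+_\alpha\not\le T$. Together with the mirror argument, this yields
$$T\vee J^+_\alpha=T',\quad T\wedge J^+_\alpha=J^-_\alpha,\qquad
T'\wedge M^-_\alpha=T,\quad T'\vee M^-_\alpha=M^+_\alpha. \tag{4}$$
Both equivalences follow. Every shard contains a wall point, so an $\alpha$-cover exists for every $\alpha$. The last equivalence therefore holds for all arcs.

(b) Suppose that $\beta=\alpha[k,l]$ is contracted. We show that $\alpha$ is contracted.

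First assume $k\notin B$ and $l\notin A$. Then $R_\beta\cap L_\alpha=\{g_k\}$, and $l$ is the only node in both $(A\cap(k,l))\cup\{l\}$ and $B\cup\{j\}$. Therefore
$$I_\beta\cap N_\alpha=\{(g_k,l)\}.$$
This says that $J^-_\beta\le M^-_\alpha$ and $J^+_\beta\not\le M^-_\alpha$. By (3),
$$M^-_\alpha=M^-_\alpha\vee J^-_\beta\ \equiv\ M^-_\alpha\vee J^+_\beta\ \ge\ M^+_\alpha .$$
Classes are intervals, so $M^-_\alpha\equiv M^+_\alpha$, and $\alpha$ is contracted.

The mirror argument treats the case $k\notin A$ and $l\notin B$. One of these two cases applies whenever $k=i$ or $l=j$. In general, pass from $\alpha[k,l]$ to $\alpha[i,l]$, and then to $\alpha$. ∎

## 5. A recursion for shard polytopes

Fix an arc $\alpha$ and a point $y\in\mathbb R^n$. We compute $H_\alpha(y)$ by reading $K$ in increasing order.

Using only the indices read so far, let $c$ be the largest alternating sum $y_{a_1}-y_{b_1}+\dots+y_{a_m}-y_{b_m}$ allowed in the definition of $P_\alpha$. Let $c+z$ be the largest value of such a sum followed by one more term $+y_{a_{m+1}}$. After reading $i$, we have $c=0$ and $z=y_i$. Each later index is either used or skipped, which gives
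$$\begin{aligned}
&\text{at }a\in A: && z\leftarrow\max(z,y_a);\\
&\text{at }b\in B\cup\{j\}: && c\leftarrow c+(z-y_b)^+,\ \text{ then }\ z\leftarrow\min(z,y_b).
\end{aligned}\tag{5}$$
At the end, $c=H_\alpha(y)$.

**Lemma 3.** *We have $\ \Sigma_\alpha\subseteq\operatorname{Cor}F_\alpha\subseteq\bigcup_{k<l\text{ in }K}\Sigma_{\alpha[k,l]}$.*

*Proof.* Put $y=y^\alpha(x)$. On the open set where $y_a<y_i$ for all $a\in A$ and $y_b>y_i$ for all $b\in B$, the recursion gives $F_\alpha=(y_i-y_j)^+$. So $\operatorname{Cor}F_\alpha$ contains the relative interior of $\Sigma_\alpha$. Being closed, it contains $\Sigma_\alpha$.

If no comparison in (5) is an equality, then $F_\alpha$ is affine near $x$. Otherwise, $z=y_l$ just before some index $l$ is read. Let $k$ be the last index before $l$ at which $z$ changed, or $k=i$ if there is none. Then $y_k=y_l$. The indices between $k$ and $l$ did not change $z$, so
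$$y_a\le y_k\quad(a\in A\cap(k,l)),\qquad y_b\ge y_k\quad(b\in B\cap(k,l)).$$
These conditions define $\Sigma_{\alpha[k,l]}$. Indeed, on $K\cap[k,l]$ the coordinates attached to $\alpha[k,l]$ are those attached to $\alpha$, minus the common constant $\sum_{b\in B,\,b\le k}t_b$. ∎

## 6. Proof of the theorem

**Part 1** is Lemma 3.

**Part 2.** By (F2), Lemma 3 and Lemma 2(b),
$$\operatorname{Cor}F=\bigcup_{\alpha\in\mathcal A_\equiv}\Sigma_\alpha .$$
This proves the statement about walls. Since no shard meets a region, $F$ agrees on each $\Omega_T$ with an affine function $f_T$.

Let $T\lessdot T'$ be a cover. By Lemma 1, it comes from a wall point $x$, which lies on exactly one shard $\Sigma_\alpha$. Using Lemma 2(a), we get
$$f_T=f_{T'}\iff x\notin\operatorname{Cor}F\iff\alpha\notin\mathcal A_\equiv\iff T\equiv T'. \tag{6}$$

Each class is an interval, so it is connected by covers. Hence $T\equiv U$ implies $f_T=f_U$.

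Conversely, suppose $f_T=f_U$. Join $\Omega_T$ to $\Omega_U$ by a generic segment, so that all its points with a tie are wall points and there are finitely many of them. The segment lies in the interior of the convex set $\{F=f_T\}$, so it misses $\operatorname{Cor}F$. By Lemma 1(a) and (6), successive regions along it belong to congruent trees. Hence $T\equiv U$.

The union of the regions is dense. So the maximal cells of $\mathcal D(F)$ are the sets
$$\{F=f_T\}=\bigcup_{U\equiv T}\overline\Omega_U .$$

**Part 3.** Each wall of $\mathcal D(F)$ is covered by shards, so its relative interior contains a wall point. By Lemma 1, two maximal cells therefore share a wall exactly when some cover of $W_s$ joins their classes.

In any finite lattice, this happens exactly when the two classes form a cover in the quotient. Indeed, if $T\lessdot T'$ and $[T]\le[U]\le[T']$, then $U\equiv(U\vee T)\wedge T'\in\{T,T'\}$. Conversely, if $[T]\lessdot[U]$, then a maximal chain from $T$ to $T\vee U$ contains a cover from $[T]$ to $[U]$.

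It remains to check orientations. For an $\alpha$-cover with $T\not\equiv T'$, the nonzero affine function $f_{T'}-f_T$ vanishes on $y_i=y_j$. By convexity it is positive on the side $y_i>y_j$. So its gradient is a positive multiple of $e_i-e_j$, and $\langle\omega,e_i-e_j\rangle>0$. Thus $\omega$ crosses the wall from $[T]$ to $[T']$. It also increases along the dual edge of $\mathcal S(F)$, which by (F1) runs from $\nabla f_T$ to $\nabla f_{T'}$.

**Part 4.** By (F1), $\mathcal S(F)$ subdivides $Q$. By (F2), each sum $\sum_\alpha\lambda_\alpha\partial F_\alpha(-q)$ is the cell $\partial F(-q)$. It suffices to show that these cells cover $Q$.

Let $v\in Q$. By (F1) and (F2), the function $F-\langle v,\cdot\rangle$ attains its minimum. It does so on some $\overline\Omega_T$, where it is affine. In the triangular system for $\overline\Omega_T$, each $x_j$ ranges over a nonempty closed interval whose finite ends are the affine functions (1) of earlier coordinates.

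We can therefore minimize over $x_n$ by placing it at a finite end, chosen by the sign of its coefficient. Substitute this value, and repeat for $x_{n-1},\dots,x_1$. If the word is still empty at step $j$, then $x_j$ is unconstrained, so its coefficient is zero, and we take $x_j=-1$.

This gives a minimizer $x$ in which every $x_j$ is either $-1$ or a value (1). In (1) we have $r-1\le t_i$. So, by induction, $-x_j\in\{1,\dots,1+\sum_{k<j}t_k\}$. Hence $x=-q$ with $q\in\Lambda$, and $v\in\partial F(-q)$.

**Part 5.** Now $\mathcal A_\equiv$ consists of all arcs. Fix a pair $(g,j)$, which fixes $K$, and sum $H_\alpha$ over all splittings $A\sqcup B$.

Consider an index $k\in K\setminus\{i,j\}$ in (5). Since $\{\max(z,y_k),\min(z,y_k)\}=\{z,y_k\}$, one of the two choices $k\in A$, $k\in B$ does nothing. The other adds $(z-y_k)^+$ to $c$ and replaces $z$ by $y_k$. Hence
$$\sum_{A,B}H_\alpha(y)=\sum_{\substack{i=k_0<\dots<k_m=j\\ \text{in }K}}\ \sum_{p=1}^m\,(y_{k_{p-1}}-y_{k_p})^+ .$$
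The function $(y_k-y_l)^+$ is the support function of $[0,e_k-e_l]$. When we sum over all pairs $(g,j)$, it occurs exactly for the $k<l$ with $s_k>0$. This proves the claim for $\lambda_\alpha=1$. The claim for general $\lambda$ follows, because the normal fan of a Minkowski sum does not depend on the positive coefficients. ∎

## 7. Complement: the classification of congruences

The proof above did not need to know which sets $\mathcal A_\equiv$ occur. The same tools determine them, recovering [PP, Theorem B(i) and (iii)].

**Proposition.** *The map $\alpha\mapsto J^+_\alpha$ is a bijection from arcs to join-irreducible elements of $W_s$. The map ${\equiv}\mapsto\mathcal A_\equiv$ is a bijection from congruences to sets of arcs closed under subarcs.*

*Proof.* By the mirror of (3), $J^-_\alpha$ is the only tree covered by $J^+_\alpha$. So $J^+_\alpha$ is join-irreducible, and it determines $(g,j)$ and hence $\alpha$. Conversely, let $T'$ be join-irreducible and cover $T$. By Lemma 1 and (4), $T'=T\vee J^+_\alpha$ for some $\alpha$, so $T'=J^+_\alpha$.

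A congruence is determined by the covers it contracts, hence by $\mathcal A_\equiv$. Now let $\mathcal A$ be closed under subarcs. Let $\sim$ be the equivalence relation generated by the $\beta$-covers with $\beta\notin\mathcal A$, and put
$$\varphi(T)=\{\alpha\in\mathcal A:J^+_\alpha\le T\}.$$

We claim that $\varphi$ changes across a $\beta$-cover $T\lessdot T'$ exactly when $\beta\in\mathcal A$. If $\beta\in\mathcal A$, it changes by (4). Conversely, let $\alpha\in\varphi(T')\setminus\varphi(T)$, and write $\beta=(h,l,A',B')$, where $h$ is a gap of $k$. By (4), $J^+_\alpha\le M^+_\beta$ and $J^+_\alpha\not\le M^-_\beta$, so
$$I_\alpha\cap N_\beta=\{(h,l)\}.$$
In particular $h\in R_\alpha$ and $l\in A\cup\{j\}$. Then $(g_k,l)$ lies in this intersection too, so $h=g_k$. A node $m\in A'\cap B$ would contribute the pair $((m,1),l)$, and a node $m\in B'\cap A$ would contribute $(h,m)$. So no such node exists, and $\beta=\alpha[k,l]\in\mathcal A$. This proves the claim.

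We have $\varphi(T\wedge U)=\varphi(T)\cap\varphi(U)$. If $\varphi(T)=\varphi(U)$, then $\varphi$ is constant on maximal chains from $T\wedge U$ to $T$ and to $U$. By the claim, $T\sim U$ holds exactly when $\varphi(T)=\varphi(U)$. Hence $\sim$ respects meets, and by the mirror argument it respects joins. It is a congruence with $\mathcal A_\sim=\mathcal A$. ∎

## References

[BC] J. Berggren and C. Chenevière, *Extended abstract: Canonical join complex and cubical coordinates for all framing lattices*, arXiv:2605.15319.

[CP1] C. Ceballos and V. Pons, *The s-weak order and s-permutahedra I: combinatorics and lattice structure*, SIAM J. Discrete Math. 38 (2024), 2855–2895; arXiv:2212.11556.

[CP2] C. Ceballos and V. Pons, *The s-weak order and s-permutahedra II: the combinatorial complex of pure intervals*, arXiv:2309.14261.

[FCB] S. A. Fernandez de Soto Guerrero, C. Ceballos and M. von Bell, *Framingtopes*, arXiv:2609.20656.

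[FJN] R. Freese, J. Ježek and J. B. Nation, *Free Lattices*, American Mathematical Society, 1995.

[GMPTY] R. S. González D'León, A. H. Morales, E. Philippe, D. Tamayo Jiménez and M. Yip, *Realizing the s-permutahedron via flow polytopes*, arXiv:2307.03474.

[J] M. Joswig, *Essentials of Tropical Combinatorics*, American Mathematical Society, 2021.

[L] S. Lacina, *Poset topology of s-weak order via SB-labelings*, Sém. Lothar. Combin. 84B (2020), Art. 28.

[PP] E. Philippe and V. Pilaud, *Geometric realizations of the s-weak order and its lattice quotients*, J. London Math. Soc. 112 (2025), e70268; arXiv:2405.02092.

[PPR] A. Padrol, V. Pilaud and J. Ritter, *Shard polytopes*, Int. Math. Res. Not. 2023, no. 9, 7686–7796; arXiv:2007.01008.

[PS] V. Pilaud and F. Santos, *Quotientopes*, Bull. London Math. Soc. 51 (2019), 406–420.

[R1] N. Reading, *Lattice congruences, fans and Hopf algebras*, J. Combin. Theory Ser. A 110 (2005), 237–273.

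[R2] N. Reading, *Noncrossing arc diagrams and canonical join representations*, SIAM J. Discrete Math. 29 (2015), 736–750.
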